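# Wave Action and the Critical Richardson Number in Stably Stratified Turbulent Boundary Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stably stratified turbulent boundary layer at arbitrary gradient Richardson number Ri. The second-order closures that supply its profiles use one-point models of the pressure, and whether they sustain turbulence at large Ri depends on the model chosen. Here shear, buoyancy and the pressure they induce are treated exactly, so internal waves are included. Only the nonlinear and molecular terms are modeled. The closure conserves energy, is realizable, and is solved in quadratures for the mean gradients and all second-order correlations. The existence of a critical Richardson number is decided by comparing one integral, the mean energy gain of a wave at constant action, with an explicit threshold. If eddies are regenerated isotropically, the critical value is finite and turbulence ends there at finite amplitude. If they are regenerated sufficiently flat, turbulence exists at every Ri, the flux Richardson number tends to a computed limit, and the turbulent Prandtl number grows linearly. In both cases the outer scale of the most energetic solution is bounded by a multiple of the Monin-Obukhov length. A closure-free inequality identifies waves tilted against the shear as the only leading-order source of energy at large Ri.

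**Nomenclature**

| Symbol | Meaning | Symbol | Meaning |
|---|---|---|---|
| $S,\ N$ | mean shear, buoyancy frequency | $\gamma,\ \lambda$ | dissipation and relaxation frequencies |
| $\mathrm{Ri},\ \delta$ | $N^2/S^2$, $S/N$ | $C,\ \rho$ | $\lambda/\gamma$, $1-1/C$ |
| $E_K,\ E_P$ | kinetic and potential energies | $\sigma,\ n$ | $S/\lambda$, $N/\lambda$ |
| $E,\ \Gamma$ | $E_K+E_P$, $E_P/E_K$ | $s,\ h,\ \xi$ | $k_z/k_h$, $k/k_h$, $k_z/k$ |
| $\tau_{ij},\ F_i$ | Reynolds stress, thermal flux | $\mu,\ f$ | slope distribution and vortical share of new eddies |
| $\ell,\ L$ | outer scale, Monin-Obukhov length | $\mathrm{Ri}_f,\ \mathrm{Pr}_T$ | flux Richardson and turbulent Prandtl numbers |

## Introduction

Over a cooled surface, wind shear feeds turbulence while buoyancy opposes vertical motion. A theory of the resulting turbulent boundary layer (TBL) should give its profiles. It should also say whether shear can sustain turbulence beyond some critical value $\mathrm{Ri}_{cr}$.

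L'vov, Procaccia and Rudenko (2006), hereafter LPR, kept all one-point second-order correlations, respected energy conservation, and found interpolation formulas for the profiles. They modeled the pressure induced by shear and buoyancy with four constants. In their solution Ri saturates at a finite value. They restricted the theory to $\mathrm{Ri}\lesssim1$ because it omits internal waves, and treated the saturation of $\ell$ near $L$ as an external input.

Many later closures have no critical Richardson number. The energy- and flux-budget (EFB) theory (Zilitinkevich et al., 2013; Kadantsev et al., 2024) absorbs the horizontal heat flux into an effective dissipation and takes the limit of $\mathrm{Ri}_f$ from data. Canuto et al. (2008) let a relaxation time depend on Ri, and Cheng et al. (2020) change the pressure-temperature model. Related conclusions are reached by Galperin et al. (2007), Li et al. (2016) and Ostrovsky et al. (2024). Simulations of homogeneous shear flow, on the other hand, become stationary near $\mathrm{Ri}=0.16$ (Portwood et al., 2019).

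The linear dynamics is kept exactly in rapid distortion theory (Hanazaki and Hunt, 2004) and in spectral models with a finite eddy lifetime (Mann, 1994; Segalini and Arnqvist, 2015; de Maré and Mann, 2016; Chougule et al., 2017). It is also kept in theories of randomly forced flow (Kim and Leprovost, 2007; Fitzgerald and Farrell, 2018). It is known that the eddy viscosity of waves can have either sign and depends on anisotropy (Müller, 1976; Kim and Leprovost, 2007; Srinivasan and Young, 2014). In these works the fluctuations are supplied by a prescribed spectrum or force, so the question of self-sustenance is not decided.

In this paper the source of new eddies is the turbulence itself, and its strength is fixed by energy conservation. This removes the four pressure constants of LPR and their restriction on Ri. It also gives a sharp condition for the absence of $\mathrm{Ri}_{cr}$, which to our knowledge is new. When the condition holds, the large-Ri regime of the EFB theory is derived from wave dynamics.

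Section I collects exact relations and derives the closure-free inequality. Section II introduces the closure. Section III gives the solution, the criterion, the profiles and an elementary limiting case. The detailed estimates are in Appendices A–C.

## I. Exact dynamics of a stratified TBL and its conservation laws

### A. Equations and one-point balances

Like LPR, we neglect rotation and the spatial fluxes of second moments. At each height we treat the fluctuations as homogeneous, with the local values of $S=dU/dz>0$ and $N^2=\beta\,d\Theta/dz$. Here $\beta$ is the buoyancy parameter and $\Theta$ the mean potential temperature. For the velocity fluctuation $\mathbf u=(u,v,w)$ and the scaled temperature fluctuation $b=\beta\theta/N$, the Boussinesq equations read

$$\frac{D\mathbf u}{Dt}=-Sw\,\hat{\mathbf x}+Nb\,\hat{\mathbf z}-\nabla p+\dots,\qquad \frac{Db}{Dt}=-Nw+\dots,\qquad\nabla\cdot\mathbf u=0. \tag{1.1}$$

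The derivative follows the mean flow, and the dots denote nonlinear and molecular terms. The energies $E_K=\langle|\mathbf u|^2\rangle/2$ and $E_P=\langle b^2\rangle/2$ obey

$$\dot E_K=\mathcal P-\mathcal B-\varepsilon_K,\qquad \dot E_P=\mathcal B-\varepsilon_P, \tag{1.2}$$

with production $\mathcal P=-S\tau_{xz}$ and conversion $\mathcal B=-\beta F_z=-N\langle wb\rangle$.

The stationary balance of $\langle ub\rangle$ shows what a one-point description misses. The linear part of the pressure satisfies $\Delta p=N\partial_zb-2S\partial_xw$, and therefore

$$\tau_{xz}=-\int\frac{k_xk_z}{k^2}\Phi_{bb}\,d\mathbf k+\delta\int\Big(\frac{2k_x^2}{k^2}-1\Big)\Phi_{wb}\,d\mathbf k+\frac{T_{ub}}N. \tag{1.3}$$

Here $\Phi_{bb}$ and $\Phi_{wb}$ are spectra, and $T_{ub}$ collects the nonlinear and molecular terms. If $T_{ub}$ is of order $SE$, only the first integral survives at large Ri. It measures the tilt of the temperature field, and in LPR it is absent.

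### B. Sheared modes, potential vorticity and wave action

Write $\mathbf k=k_h(\cos\varphi,\sin\varphi,s)$, so that $h=\sqrt{1+s^2}$ and $\xi=s/h$. The shear changes only $s$, with $\dot s=-S\cos\varphi$. Following Herring (1974), put $\hat{\mathbf u}=a_1\mathbf e_1+a_2\mathbf e_2$ and $\hat b=a_3$, where

$$\mathbf e_1=(-\sin\varphi,\cos\varphi,0),\qquad \mathbf e_2=(-s\cos\varphi,-s\sin\varphi,1)/h .$$

Both vectors are orthogonal to $\mathbf k$, so projecting on them eliminates the pressure. The linear terms of (1.1) become $\dot{\mathbf a}=A\mathbf a$, with $A=SA_S+NA_N$ and

$$A_S=\begin{pmatrix}0&\sin\varphi/h&0\\0&s\cos\varphi/h^2&0\\0&0&0\end{pmatrix},\qquad A_N=\frac1h\begin{pmatrix}0&0&0\\0&0&1\\0&-1&0\end{pmatrix}. \tag{1.4}$$

The coefficients are real, so real amplitudes suffice. The pair $(a_2,a_3)$ is an internal wave of frequency $N/h$, and $a_1$ is the vortical component.

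Let $W=a_2^2+a_3^2$ and $\epsilon=\delta\cos\varphi$. Direct differentiation gives

$$\frac d{dt}\big(a_1+\delta\sin\varphi\,a_3\big)=0, \tag{1.5a}$$

$$\frac d{dt}\big(ha_2a_3\big)=N\big(a_3^2-a_2^2\big), \tag{1.5b}$$

$$\frac d{dt}\big[h(W+\epsilon\xi a_2a_3)\big]=\epsilon\dot\xi\,ha_2a_3 . \tag{1.5c}$$

The first relation is the conservation of potential vorticity. The last concerns the wave action $hW$ (Bretherton and Garrett, 1968), with a cross term of the kind used by Bianchini et al. (2022).

Denote initial values by the subscript 0. If $|\epsilon|<2$ and $a_2a_3=0$ initially, then at all times (Appendix A)

$$Q^{-1}\le\frac{hW}{h_0W_0}\le Q,\qquad Q=(1-|\epsilon|/2)^{-3}. \tag{1.6}$$

For arbitrary initial data, $Q$ is replaced by $Q^{4/3}$.

At any Ri, $\dot W=-2(\dot h/h)a_2^2$, so $W\le W_0(h_0/\min h)^2\le W_0(1+St)^2$. Also $|\dot a_1|\le S\sqrt W$. Hence the propagator $U(t)$ of (1.4) grows at most polynomially, uniformly over modes.

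### C. A closure-free bound on the production

The spectral matrix $\Phi$ of $\mathbf a$ obeys

$$(\partial_t-Sk_x\partial_{k_z})\Phi=A\Phi+\Phi A^{T}+T, \tag{1.7}$$

where $T$ contains the nonlinear and molecular terms. Consider any splitting $T=G-\Lambda(\mathbf k)\Phi$ with a non-negative matrix $G$ and a scalar $\Lambda\ge\mathrm{const}>0$. The exact $T$ can be split in this way wherever $\Phi$ is positive definite.

Put $G_W=(G_{22}+G_{33})/2$ and $G_E=\mathrm{Tr}\,G/2$. Let $m=h$ for modes tilted against the shear, $k_xk_z>0$, and $m=1$ otherwise. Appendix A shows that every stationary state of finite energy with $\mathrm{Ri}\ge4$ satisfies

$$\boxed{\ \mathcal P\le\int(m-1)\,G_W\,d\mathbf k+\frac{11}{\sqrt{\mathrm{Ri}}}\int m\,G_E\,d\mathbf k\ } \tag{1.8}$$

Thus energy returned to vortical modes contributes nothing at leading order. Only waves tilted against the shear do, and flat ones ($h\gg1$) are the most effective.

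For isotropic $G$ the angular mean of $m$ is $(2+\pi)/4$, so $\mathcal P\le(0.29+15\delta)\int G_E\,d\mathbf k$. If the dissipation is a fixed multiple of $\int G_E\,d\mathbf k$ greater than 0.29, Ri is therefore bounded, whatever the damping $\Lambda(\mathbf k)$.

## II. The closure and the resulting model

### A. Relaxation and regeneration

The matrix $A$ depends only on $(s,\varphi)$, so we integrate $\Phi$ over $k_h$. We assume that eddies lose their identity at a rate $\lambda$, and that a fraction $\rho$ of their energy reappears in new eddies:

$$T=-\lambda\Phi+\rho\lambda\,\mathsf D\,\mu(ds)\frac{d\varphi}{2\pi},\qquad \mathsf D=2\,\mathrm{diag}\big(fE_K,\ (1-f)E_K,\ E_P\big), \tag{2.1}$$

$$\lambda=C\gamma,\qquad\gamma=c\sqrt{E_K}/\ell,\qquad\rho=1-1/C. \tag{2.2}$$

The constants satisfy $c>0$, $C>1$ and $0<f<1$. The even probability distribution $\mu$ describes the shape of the new eddies. We require $\mu(|s|>s_1)\le\mathrm{const}/s_1^2$, and denote averages over $\mu$ by an overbar. The parameters $c$, $C$, $f$ and $\mu$ do not depend on Ri.

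*Isotropic regeneration* means $f=1/2$ and $\mu=ds/2h^3$. In that case the angular integral of (2.1) contributes

$$-\lambda\big(\tau_{ij}-\tfrac23E_K\delta_{ij}\big)-\tfrac23\gamma E_K\delta_{ij},\qquad-\lambda F_i,\qquad-\gamma E_P$$

to the one-point balances. These are the return to isotropy of Rotta (1951) and the other slow terms of LPR, with their constants set to $C_{RI}=C_{u\theta}=C$ and $\tilde C_{RI}=C_{\theta\theta}=1$. Their constants $C_{IP}$, $C_{IC}$, $C_{SU}$ and $C_{E\Theta}$ are no longer needed.

### B. Energy conservation and realizability

Taking traces of (1.7) and (2.1) reproduces (1.2), with $\varepsilon_K=\gamma E_K$ and $\varepsilon_P=\gamma E_P$. The total mechanical energy, including that of the mean flow, therefore changes only through dissipation and external input.

By Duhamel's formula, $\Phi(t)$ is the propagated initial spectrum plus a superposition of matrices $U\mathsf DU^T$ with positive weights. For given $\lambda(t)$, this yields a linear Volterra equation for $(E_K,E_P)$ with a non-negative kernel. Its Neumann series is non-negative, so $\Phi(t)\ge0$ whenever $\Phi(0)\ge0$. All Schwarz inequalities between stresses, fluxes and variances then hold at all times.

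### C. Wall normalization

Outside the viscous layer $\tau_{xz}=-u_*^2$ and $F_z=-F_*$. As in LPR, let $L=u_*^3/\beta F_*$ and $\theta_*=F_*/u_*$, and write

$$S_U^\ddagger=\frac{\ell S}{u_*},\qquad S_\Theta^\ddagger=\frac{\ell}{\theta_*}\frac{d\Theta}{dz},\qquad E_K^+=\frac{E_K}{u_*^2},\qquad E_\theta^+=\frac{\langle\theta^2\rangle}{2\theta_*^2}.$$

The stationary balances are $u_*^2S=\gamma E$ and $\beta F_*=\gamma E_P$. Since $S/\gamma=C\sigma$, they give, together with (2.2),

$$\boxed{\begin{aligned}&\mathrm{Ri}=\frac{n^2}{\sigma^2},\qquad\mathrm{Ri}_f=\frac\Gamma{1+\Gamma},\qquad\mathrm{Pr}_T=\frac{\mathrm{Ri}}{\mathrm{Ri}_f},\\&E_K^+=\frac{C\sigma}{1+\Gamma},\qquad E_\theta^+=C\sigma\,\mathrm{Pr}_T,\\&S_U^\ddagger=\frac{c\,(C\sigma)^{3/2}}{\sqrt{1+\Gamma}},\qquad S_\Theta^\ddagger=\mathrm{Pr}_T\,S_U^\ddagger,\qquad\frac\ell L=\mathrm{Ri}_f\,S_U^\ddagger.\end{aligned}} \tag{2.3}$$

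It remains to find two relations between $\sigma$, $n$ and $\Gamma$.

## III. Results and discussion

### A. Exact stationary solution

Measure time in units of $1/\lambda$, put $s=s_0-\sigma t\cos\varphi$, and define the average over an eddy's life,

$$\langle\!\langle X\rangle\!\rangle=\int\mu(ds_0)\int_0^{2\pi}\frac{d\varphi}{2\pi}\int_0^\infty e^{-t}X\,dt .$$

Because $U$ grows only polynomially, the initial term in Duhamel's formula disappears in a stationary state. Hence, for any bounded matrix weight $X(s,\varphi)$,

$$\int\mathrm{Tr}\,X\Phi=\rho\,\big\langle\!\big\langle\mathrm{Tr}\,XU\mathsf DU^T\big\rangle\!\big\rangle . \tag{3.1}$$

This gives every one-point second moment. For example, $\tau_{ij}$ corresponds to $X_{\alpha\alpha'}=(\mathbf e_\alpha)_i(\mathbf e_{\alpha'})_j$ with $\alpha,\alpha'\le2$.

The propagator is known explicitly (Hartman, 1975; Hanazaki and Hunt, 2004). Eliminating $a_2$ from (1.4) gives $\partial_s(h^2\partial_sa_3)+a_3/\epsilon^2=0$. With $\alpha(\alpha+1)=-1/\epsilon^2$, its even and odd solutions are

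$$y_e={}_2F_1\big(-\tfrac\alpha2,\tfrac{1+\alpha}2;\tfrac12;-s^2\big),\qquad y_o=s\,{}_2F_1\big(\tfrac{1-\alpha}2,1+\tfrac\alpha2;\tfrac32;-s^2\big).$$

Their Wronskian is $1/h^2$. With $H=y_e(s_0)y_o(s)-y_o(s_0)y_e(s)$ one finds, for $j=2,3$,

$$\begin{aligned}&U_{32}=h_0H/\epsilon,\qquad U_{33}=-h_0^2\,\partial_{s_0}H,\qquad U_{2j}=\epsilon h\,\partial_sU_{3j},\\&U_{12}=-\delta\sin\varphi\,U_{32},\qquad U_{13}=\delta\sin\varphi\,(1-U_{33}).\end{aligned} \tag{3.2}$$

The first column of $U$ is $(1,0,0)^T$. The cases $N=0$ and $\cos\varphi=0$ follow by continuity.

Applying (3.1) to the two energies gives $(E_K,E_P)^T=\rho M(E_K,E_P)^T$, where

$$M=\begin{pmatrix}f+(1-f)\langle\!\langle U_{12}^2+U_{22}^2\rangle\!\rangle&\ \ \langle\!\langle U_{13}^2+U_{23}^2\rangle\!\rangle\\(1-f)\langle\!\langle U_{32}^2\rangle\!\rangle&\ \ \langle\!\langle U_{33}^2\rangle\!\rangle\end{pmatrix}. \tag{3.3}$$

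This matrix is continuous in $(\sigma,n)$ and has positive entries for $n>0$. At $n=0$ it is diagonal, with $M_{22}=1$. By the Perron-Frobenius theorem, a turbulent state exists if and only if the largest eigenvalue $r(\sigma,n)$ of $M$ satisfies

$$\boxed{\ \rho\,r(\sigma,n)=1,\qquad\text{and then}\qquad\Gamma=\frac{M_{21}}{r-M_{22}}\ } \tag{3.4}$$

Equations (2.3) and (3.1)–(3.4) give all stationary states of the model, at all Ri, with no interpolation.

We note that $|\mathbf a|^2\le e^{\sigma t}|\mathbf a_0|^2$, so $r\le1/(1-\sigma)$ for $\sigma<1$. Consequently

$$\rho r<1\quad\text{for}\quad\sigma<1/C. \tag{3.5}$$

A solution thus exists at a given Ri exactly when $\rho r\ge1$ for some $\sigma$.

### B. The critical Richardson number

#### 1. The criterion

A wave of constant action changes its energy by the factor $h_0/h$. Define

$$g(\sigma)=\langle\!\langle h_0/h\rangle\!\rangle,\qquad g_*=\sup_\sigma g(\sigma),\qquad\rho_K=\frac{\rho(1-f)}{1-\rho f}. \tag{3.6}$$

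These quantities do not involve the stratification, and $g\le\bar h<\infty$.

Consider the columns $j=2,3$ of $U$ for $\delta\le1$. Equation (1.6) gives $\langle\!\langle U_{2j}^2+U_{3j}^2\rangle\!\rangle=g+O(\delta)$. Multiplying (1.5b) by $e^{-t}$ and integrating by parts gives

$$\Big|\int_0^\infty e^{-t}\big(U_{3j}^2-U_{2j}^2\big)dt\Big|=\frac1n\Big|\int_0^\infty e^{-t}hU_{2j}U_{3j}\,dt\Big|\le\frac{Qh_0}{2n}. \tag{3.7}$$

Finally, $\langle\!\langle U_{1j}^2\rangle\!\rangle=O(\delta^2)$ by (3.2). Therefore

$$M=\begin{pmatrix}f+(1-f)g/2&\ g/2\\(1-f)g/2&\ g/2\end{pmatrix}+O\Big(\delta+\frac1n\Big), \tag{3.8}$$

with a constant that depends only on $\bar h$. For $\sigma\ge1/C$ we have $1/n\le C\delta$, so the error is $O(\delta)$ uniformly in $\sigma$.

The largest eigenvalue of the limiting matrix increases strictly with $g$. Expanding the determinant shows that it equals $1/\rho$ when $(\rho+\rho_K)g=2$. Together with (3.5), this proves the first two lines of our main result:

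$$\boxed{\begin{aligned}g_*&<\frac2{\rho+\rho_K}:&&\text{no turbulent state above a finite }\mathrm{Ri}_{cr};\\g_*&>\frac2{\rho+\rho_K}:&&\text{turbulent states at all sufficiently large Ri};\\g_*&>\frac1{\sqrt{\rho\rho_K}}:&&\text{turbulent states at every }\mathrm{Ri}\ge0.\end{aligned}} \tag{3.9}$$

The third line is proved in Appendix B1. The two thresholds exceed 1 and are close to each other. For $f=1/2$ they are 3.30 and 3.40 at the LPR value $C=8/5$, and 1.48 and 1.49 at $C=4$.

#### 2. Isotropic regeneration

For $\mu=ds_0/2h_0^3$, at each fixed $t$ and $\varphi$,

$$\overline{(h_0/h)^3}=\int\frac{ds_0}{2h^3}=1 .$$

Hölder's inequality gives $\overline{h_0/h}\le1$, with strict inequality unless $s=s_0$. Thus $g(\sigma)<1$ for all $\sigma>0$, and **$\mathrm{Ri}_{cr}$ is finite for every $C$**.

An explicit bound follows from (1.6) and (3.2). For $\delta<2$, at every age, the mean energy of an injected eddy is at most its initial energy times

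$$\Omega=Q_1+\tfrac12\delta^2\big(1+\sqrt{Q_1}\big)^2,\qquad Q_1=(1-\delta/2)^{-3}. \tag{3.10}$$

So there is no stationary state when $\rho\Omega<1$. For $C=8/5$ this gives the crude bound $\mathrm{Ri}_{cr}<6$.

The same condition excludes unsteady turbulence at fixed $S$, $N$ and $\ell$. If $\int h\,\mathrm{Tr}\,\Phi$ is finite initially, Duhamel's formula and Gronwall's inequality give

$$E(t)\le\mathrm{const}\cdot\exp\Big[-(1-\rho\Omega)\int_0^t\lambda\,dt'\Big].$$

If the integral diverges, $E\to0$. If it converges, $\sqrt{E_K}$ is integrable and $\dot E_K$ is bounded, so again $E_K\to0$.

#### 3. Flat regeneration

Let $\mu$ be concentrated at $s=\pm s_0$. The variable $v=t\cos\varphi$ has density $K_0(|v|)/\pi$, where $K_0$ is the modified Bessel function. Hence

$$g(\sigma)=\frac{h_0}\pi\int_{-\infty}^\infty\frac{K_0(|v|)\,dv}{\sqrt{1+(s_0-\sigma v)^2}} . \tag{3.11}$$

Taking $\sigma=s_0$ and keeping only $|v-1|\le1/2$ gives $g_*\ge(2/\pi)K_0(3/2)\,\mathrm{arsinh}(s_0/2)$. This is unbounded in $s_0$. For any $C$ and $f$, therefore, **sufficiently flat new eddies sustain turbulence at every Ri**.

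For large $C$ a mild anisotropy is enough. Both thresholds in (3.9) tend to 1 as $C\to\infty$, while

$$g=1+\frac{2s_0^2-1}{2h_0^4}\,\sigma^2+O(\sigma^4).$$

So any $s_0^2>1/2$ suffices once $C$ is large.

#### 4. The regime of large Ri

Subtracting the two rows of (3.8) gives $E_K-E_P=\rho fE_K+O(\delta)E$. Every solution at large Ri therefore has

$$\boxed{\ \mathrm{Ri}_f=R_\infty+O(\mathrm{Ri}^{-1/2}),\qquad\mathrm{Pr}_T\simeq\frac{\mathrm{Ri}}{R_\infty},\qquad R_\infty=\frac{1-\rho f}{2-\rho f}\ } \tag{3.12}$$

The parameter $\sigma$ stays bounded (Appendix B2), and its limit points solve $g(\sigma)=2/(\rho+\rho_K)$. The normalized momentum flux $-\tau_{xz}/E=1/C\sigma$ remains of order one. The normalized heat flux decays, since $\langle wb\rangle^2/E_KE_P=\Gamma/(C^2\sigma^2\mathrm{Ri})$.

These are the properties of the "weak turbulence" of the EFB theory. Here $\rho f$ is the limiting vortical share of the kinetic energy, and the EFB value $R_\infty=1/4$ corresponds to $\rho f=2/3$.

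### C. Profiles and the outer scale

Appendix B2 establishes two limits as $\sigma\to\infty$:

$$r\to f\quad\text{uniformly for }\mathrm{Ri}\ge\mathrm{Ri}_0>0;\qquad r\to\infty\quad\text{uniformly for bounded }n. \tag{3.13}$$

The second limit and (3.5) show that there is a neutral solution, with $\rho M_{11}(\sigma_0,0)=1$. For $\ell=z$ it gives the logarithmic profile, with von Kármán constant $c^{-1}(C\sigma_0)^{-3/2}$.

Away from the ground, (2.3) gives $S=u_*/(L\,\mathrm{Ri}_f)$. A solution continued through a layer of constant $\ell$ thus has linear velocity and temperature profiles there. When $\mathrm{Ri}_{cr}$ is finite, a solution exists for every $0\le\ell/L<\infty$ (Appendix B3), which is the whole range considered by LPR.

At given $S$, $N$ and $\ell$, Eq. (2.2) gives

$$E_K=(S\ell/cC\sigma)^2 . \tag{3.14}$$

The most energetic solution is therefore the smallest root $\sigma$ of (3.4). This root is bounded by a constant $\Sigma$ that does not depend on Ri. Indeed, choose $\sigma_1$ with $\rho r(\sigma_1,0)>1$. By continuity there is a root below $\sigma_1$ for all Ri up to some $\mathrm{Ri}_0>0$. For $\mathrm{Ri}\ge\mathrm{Ri}_0$ all roots are bounded, by the first limit in (3.13) and $\rho f<1$. Inserting this bound in (2.3) and (3.14), we find for the most energetic solutions

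$$\boxed{\ \ell\le c\,(C\Sigma)^{3/2}L,\qquad E_K\ge(S\ell/cC\Sigma)^2\ } \tag{3.15}$$

The first inequality limits the outer scale by the Monin-Obukhov length. This limitation was an assumption in LPR.

The second describes how turbulence ends. If $\mathrm{Ri}_{cr}$ is finite, compactness gives a solution at $\mathrm{Ri}_{cr}$ itself, and its energy is not small. In the LPR solution, by contrast, $E_K/(S\ell)^2\propto(L/\ell)^{4/3}$ vanishes as Ri approaches its limit.

Moreover, if $\mathrm{Ri}>0$ and $\rho r>1$ for some $\sigma$, then (3.5) and (3.13) give at least two roots. A weaker turbulent state then coexists with the most energetic one.

### D. Elementary solution for short-lived eddies

For isotropic regeneration and $C\gg1$, the quadratures reduce to elementary functions. Appendix C shows that, uniformly in $n\ge0$, solutions with small $\sigma$ obey

$$\frac{1+\Gamma}{C\sigma^2}=Y(n)+O\Big(\sigma+\frac1C\Big),\qquad\Gamma=\frac{CZ}{1+2CZ}\Big[1+O\Big(\sigma+\frac1C\Big)\Big]. \tag{3.16}$$

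With $\Psi(v)=\mathrm{arsinh}\sqrt v\big/\sqrt{v(1+v)}$, the two functions are

$$Z=\frac{1-\Psi(4n^2)}4,\qquad n^2Y=\frac{1-\Psi(n^2)}2+\frac1{24}-\frac{(1+4n^2)\Psi(4n^2)-1}{32n^2}-\frac{2n^2}{15}. \tag{3.17}$$

Substitution in (2.3) gives the mean gradients and energies explicitly in terms of $n$.

To leading order the eddy viscosity is $YE_K/\lambda$. The coefficient $Y$ falls from $4/15$ at $n=0$ to $-2/15$ as $n\to\infty$. For $n\ll1$ we have $Z\simeq2n^2/3$, and hence

$$\mathrm{Pr}_T\simeq\frac25\,\frac{1-\mathrm{Ri}_f}{1-3\,\mathrm{Ri}_f}. \tag{3.18}$$

Taken alone, this relation would allow arbitrarily large Ri, as one-point theories of the EFB type do. It fails when eddies live long enough to oscillate, $n\sim1$. There $\Gamma\simeq1/2$ and $\mathrm{Ri}\simeq\frac23Cn^2Y$.

The function $n^2Y$ is concave in $n^2$, by (C3), and has its maximum near $n^2=0.85$. Appendix C shows that this maximum determines the critical value:

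$$\boxed{\ \lim_{C\to\infty}\frac{\mathrm{Ri}_{cr}}C=\frac23\max_n\,n^2Y(n)\approx0.0525\ } \tag{3.19}$$

At the maximum $\sigma^2\approx16/C$, so (3.19) should not be used quantitatively at moderate $C$.

### E. Range of validity

The relations of Sec. I are exact for homogeneous flow. The results of Sec. III are consequences of the closure (2.1)–(2.2), which remains a hypothesis about the triple correlations. In particular, (3.9) says which regeneration spectra remove the critical Richardson number. It does not say which spectrum the atmosphere selects.

The model has a single relaxation rate and ignores wave propagation between heights. Its neutral Prandtl number in the limit (3.18) is $2/5$, below the commonly used 0.8. We have not evaluated the quadratures at moderate $C$ or compared them with data. The stability of the stationary states and the borderline case of (3.9) are left open.

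## Appendix A: Wave action and the production bound

### 1. Proof of Eq. (1.6)

Let $I=h(W+\epsilon\xi a_2a_3)$. Since $|a_2a_3|\le W/2$, the ratio $I/hW$ lies between $1-|\epsilon\xi|/2$ and $1+|\epsilon\xi|/2$. Equation (1.5c) then gives

$$|d\ln I|\le\frac{|\epsilon|\,|d\xi|}{2-|\epsilon\xi|}.$$

The variable $\xi$ is monotone in time and stays in $(-1,1)$. The total variation of $\ln I$ is therefore at most $-2\ln(1-|\epsilon|/2)$.

Converting between $I$ and $hW$ costs at most a factor $(1-|\epsilon|/2)^{-1}$ at the final time. It costs another such factor at the initial time, unless $a_2a_3=0$ there. This gives the exponents 3 and 4.

### 2. Proof of Eq. (1.8)

Along a trajectory $h_0/h\le m$, with $m$ taken at the initial point. For $\delta\le1/2$, the factor $Q^{4/3}$ is at most $1+4.33\,\delta$, and also at most $(16/9)^2$. Equations (1.6) and (1.5a) then give

$$W\le(1+4.33\,\delta)\,mW_0,\qquad|a_1|\le|a_{1,0}|+\tfrac{25}9\,\delta\sqrt{mW_0}.$$

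Square the second bound, and use $2|a_{1,0}|\sqrt{mW_0}\le m|\mathbf a_0|^2$ and $\delta^2\le\delta/2$. Adding the first bound, we obtain at all times

$$|\mathbf a|^2-|\mathbf a_0|^2\le(m-1)W_0+11\,\delta\,m|\mathbf a_0|^2. \tag{A1}$$

We may assume $\int G_E\,d\mathbf k<\infty$, since otherwise (1.8) is trivial. Because $\Lambda$ is bounded below and $U$ grows polynomially, Duhamel's formula represents the stationary $\Phi$ through $G$ alone. The energy balance $\mathcal P=\frac12\int\mathrm{Tr}(\Lambda\Phi-G)\,d\mathbf k$ becomes

$$\mathcal P=\frac12\int d\mathbf k\int_0^\infty dt\ \Lambda(\mathbf k(t))\,e^{-\int_0^t\Lambda}\ \mathrm{Tr}\big(UGU^T-G\big).$$

The weight in $t$ integrates to one. Writing $G$ as a sum of matrices $\mathbf a_0\mathbf a_0^T$ and applying (A1) gives (1.8).

## Appendix B: Analysis of the stationarity condition

### 1. Existence at every Ri

The trace of the wave block of $A$ is $-\dot h/h$. Hence $U_{22}U_{33}-U_{23}U_{32}=h_0/h$ exactly, at any Ri. With $u_{ij}=\langle\!\langle U_{ij}^2\rangle\!\rangle$, the Schwarz inequality gives

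$$\sqrt{u_{22}u_{33}}+\sqrt{u_{23}u_{32}}\ge g .$$

Suppose that $n>0$ and $\rho r\le1$. Let $(E_K,E_P)$ be the positive eigenvector of $M$, and put $E'=(1-f)E_K$. Dropping the non-negative terms $U_{1j}^2$ in (3.3), we have

$$E'\ge\rho_K(u_{22}E'+u_{23}E_P),\qquad E_P\ge\rho\,(u_{33}E_P+u_{32}E').$$

Multiplying these and applying the Schwarz inequality again gives

$$1\ge\rho\rho_K\big(\sqrt{u_{22}u_{33}}+\sqrt{u_{23}u_{32}}\big)^2\ge\rho\rho_Kg^2 .$$

So if $g(\sigma)>1/\sqrt{\rho\rho_K}$ for one $\sigma$, then $\rho r(\sigma,n)>1$ for all $n>0$. By (3.5) there is a root at every $\mathrm{Ri}>0$. The neutral root was obtained in Sec. III C.

### 2. The limits (3.13)

*First limit.* By symmetry we may suppose that $s$ increases. With $s=\sinh\eta$ and $J=1/|\epsilon|\ge\sqrt{\mathrm{Ri}_0}$, the wave equations become

$$\frac{da_2}{d\eta}=-a_2\tanh\eta+Ja_3,\qquad\frac{da_3}{d\eta}=-Ja_2 .$$

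Replace $\tanh\eta$ by $+1$ and put $\chi=J/(1+J^2)$. The form $V=W-\chi a_2a_3$ is comparable to $W$, and

$$\frac{dV}{d\eta}=-(2-\chi J)a_2^2+\chi a_2a_3-\chi Ja_3^2\le-\tfrac12\chi J\,W .$$

The propagator over an interval $\Delta\eta$ is thus bounded by $\mathrm{const}\cdot e^{-\zeta\Delta\eta}$. The constant and $\zeta\in(0,1)$ depend only on $\mathrm{Ri}_0$.

If $\tanh\eta$ is replaced by $-1$, the matrix is the identity plus a rotated copy of the previous one. The bound is then $\mathrm{const}\cdot e^{(1-\zeta)\Delta\eta}$.

Since $1-|\tanh\eta|$ is integrable, Gronwall's inequality carries both bounds over to the true equations, on $\eta>0$ and $\eta<0$ respectively. Using $e^{|\eta_0|}\le2h_0$, we find

$$W\le\mathrm{const}\cdot W_0\,h_0^{2-2\zeta}e^{-2\zeta\eta_+},$$

where $\eta_+$ is the distance traveled in $\eta>0$.

The tail condition on $\mu$ makes $h_0^{2-2\zeta}$ integrable. As $\sigma\to\infty$, $\eta_+\to\infty$ for almost all $(t,\varphi)$. Dominated convergence shows that all $u_{ij}$ with $i,j\ge2$ tend to zero uniformly. By (3.2) and (3.3), $M_{11}\to f$, $M_{21}\to0$ and $M_{22}\to0$, while $M_{12}$ stays bounded. Hence $r\to f$.

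*Second limit.* Choose $s_1$ with $\mu(|s|\le s_1)\ge1/2$. For $\sigma\ge2$ consider the modes

$$|s_0|\le s_1,\qquad|\cos\varphi|\le1/\sigma, \tag{B1}$$

whose total weight is at least $1/\pi\sigma$. For them $|\dot s|\le1$ and $\sin^2\varphi\ge3/4$.

If $n$ is bounded, the wave block of $A$ is bounded on these modes. So $U_{22}\ge1/2$ on a time interval that does not depend on $\sigma$. On that interval

$$|U_{12}|=\sigma|\sin\varphi|\int_0^t\frac{U_{22}}h\,dt'\ge\mathrm{const}\cdot\sigma t .$$

Therefore $r\ge M_{11}\ge\mathrm{const}\cdot\sigma$.

### 3. Existence at every $\ell/L$

Let $\mathrm{Ri}_{cr}$ be finite, and fix a large $n_1$. On the strip $0\le n\le n_1$, the continuous function $\rho r-1$ is negative for small $\sigma$ and positive for large $\sigma$. By the Leray-Schauder continuation principle, its zero set contains a connected set joining $n=0$ to $n=n_1$.

On this set $\ell/L$ is continuous and vanishes at $n=0$. It suffices to show that its value at $n=n_1$ tends to infinity with $n_1$. Note that there $\sigma\ge n_1/\sqrt{\mathrm{Ri}_{cr}}$.

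For the modes (B1), $|\epsilon|\le1/n$ and $h\le h_0(1+t)$. Equations (1.6) and (3.7) give

$$\int_0^\infty e^{-t}U_{32}^2\,dt\ge\frac1{4Q}-\frac{Qh_0}{4n}.$$

Hence $\Gamma\ge\rho M_{21}\ge\mathrm{const}/\sigma$ for large $n$.

On the other hand, $\gamma E_P=\mathcal B\le2N\sqrt{E_KE_P}$. This gives $\Gamma\le4C^2n^2\le4C^2\mathrm{Ri}_{cr}\,\sigma^2$. Combining the two bounds,

$$\frac\ell L=c\,(C\sigma)^{3/2}\frac{\Gamma}{(1+\Gamma)^{3/2}}\ge\mathrm{const}\cdot\sqrt\sigma\to\infty .$$

## Appendix C: Expansion for short-lived eddies

### 1. An expansion uniform in the stratification

Take isotropic regeneration, $\lambda=1$ and $\sigma\le1/2$. Let $G$ be the source in (2.1), and write $(X,\Phi)=\int\mathrm{Tr}\,X\Phi$. For symmetric $X(s,\varphi)$, stationarity means

$$(X,\Phi)=(X,G)+(\mathcal NX+\sigma\mathcal SX,\Phi),$$

where

$$\mathcal NX=n(A_N^TX+XA_N),\qquad\mathcal SX=-\cos\varphi\,\partial_sX+A_S^TX+XA_S .$$

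Put $\mathcal R=(1-\mathcal N)^{-1}$ and iterate:

$$(X,\Phi)=(\mathcal RX,G)+\sigma(\mathcal R\mathcal S\mathcal RX,G)+\sigma^2\big((\mathcal S\mathcal R)^2X,\Phi\big). \tag{C1}$$

The operator $\mathcal R$ averages a rotation of the $(2,3)$ plane with frequency $\omega=n/h$. It preserves $X_{11}$ and $X_{22}+X_{33}$. On the pair $(X_{12},X_{13})$ it has diagonal entries $1/(1+\omega^2)$ and off-diagonal entries $\pm\omega/(1+\omega^2)$. On $(X_{22}-X_{33},2X_{23})$ it acts in the same way with $2\omega$.

On these entries $\partial_s=-(s/h^2)\,\omega\partial_\omega$, so their $s$-derivatives are bounded uniformly in $n$. For the weights used below, the last term of (C1) is therefore $O(\sigma^2E)$ uniformly in $n$.

### 2. The two balances

Under the isotropic distribution $\xi$ is uniform. Put $y=1-\xi^2=h^{-2}$. At $\sigma=0$,

$$M_{21}=Z,\qquad1-M_{22}=2Z,\qquad Z=\int_0^1\frac{n^2y\,d\xi}{1+4n^2y}. \tag{C2}$$

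Note that $Z$ is comparable to $\min(1,n^2)$.

For $\sigma>0$ the corrections to $M_{21}$ and $M_{22}$ are $O(\sigma Z)$. For $n\ge1$ this follows from (C1). For $n\le1$ it follows because these entries are smooth, even in $n$, and independent of $\sigma$ at $n=0$. Inserting them in (3.4) gives the second relation in (3.16).

The production is $\sigma(\Pi,\Phi)$ with $\Pi=(A_S+A_S^T)/2$. The first term of (C1) vanishes, since $\Pi$ is odd under $\varphi\to\varphi+\pi$. In the second term we write $\mathsf D=E_K\mathbf 1+(2E_P-E_K)\,\mathrm{diag}(0,0,1)$.

The coefficient of $E_K$ is the angular mean $Y$ of

$$\mathrm{Tr}\,\mathcal S\mathcal R\Pi=-\cos^2\!\varphi\;y(y-\xi^2)+\frac{y\sin^2\!\varphi}{1+\omega^2}+\xi^2y\cos^2\!\varphi\,\Big(1+\frac1{1+4\omega^2}\Big).$$

The means of $y^2$ and $\xi^2y$ are $8/15$ and $2/15$, so

$$Y=\frac12\int_0^1\Big[\frac y{1+n^2y}+\frac{\xi^2y}{1+4n^2y}\Big]d\xi-\frac2{15}. \tag{C3}$$

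Since $\int_0^1d\xi/(1+vy)=\Psi(v)$, Eqs. (C2) and (C3) give (3.17).

The coefficient of $2E_P-E_K$ is bounded, smooth and even in $n$, and zero at $n=0$. It is therefore $O(Z)$. The second relation in (3.16) implies $Z(1-2\Gamma)=O(\sigma+1/C)$. Equating the production to the dissipation $E/C$ now gives the first relation in (3.16).

### 3. Proof of Eq. (3.19)

Fix $n>0$. By (C2), the eigenvector of $M$ has $E_P/E_K=1/2+O(\sigma)$. The energy gain per lifetime equals the production just computed, so

$$r=1+\tfrac23Y\sigma^2+O(\sigma^3).$$

If $Y(n)>0$ and $C$ is large, (3.4) thus has a root with $\sigma^2\simeq3/(2CY)$, for which $\mathrm{Ri}/C\to\frac23n^2Y$. This proves the lower bound in (3.19).

For the upper bound, take any sequence of solutions with $C\to\infty$ and $\mathrm{Ri}/C$ bounded away from zero. Then $\delta\to0$.

We first show that $\sigma\to0$. The function $g$ is continuous, is less than 1 for $\sigma>0$, and vanishes at infinity by dominated convergence. If $\sigma$ stayed away from zero along a subsequence, (3.8) would give $r<1$ there. This contradicts $r=1/\rho>1$.

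Equation (3.16) therefore applies, and gives

$$\frac{\mathrm{Ri}}C=\frac{n^2\,[Y(n)+o(1)]}{1+\Gamma}.$$

No subsequence has $n\to\infty$, because there $Y\to-2/15<0$. None has $n\to0$, because then $\mathrm{Ri}/C\to0$. Hence $n$ stays in a compact subset of $(0,\infty)$, so $\Gamma\to1/2$ and $\limsup\mathrm{Ri}/C\le\frac23\max n^2Y$.
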